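\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\bd}{\boldsymbol}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{TheoremBDS}{Theorem BDS}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
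\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Ideals of minors need not stabilize]
{Ideals of minors in minimal free resolutions\\ need not stabilize over Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field we construct an Artinian Gorenstein local ring, ideals
$\fa\subsetneq\fb$, and a finitely generated module with the following
property: the entries of the $i$th matrix in its minimal free resolution
generate $\fb$ when $i$ is a power of $2$, and generate $\fa$ otherwise.
This gives a negative answer to a question of Dao and Eisenbud. The same
construction shows that stable ideals of minors need not be finitely
determined, which answers a question of Brown, Dao and Sridhar, and that no
algorithm computes them.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a finitely generated module over a commutative Noetherian local
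ring $(R,\fm,k)$, and let $d_1,d_2,\dots$ be the differentials in its minimal
free resolution. We write $\I^r_i(M)$ for the ideal generated by the
$r\times r$ minors of $d_i$. It depends only on $M$, $r$ and $i$.

The ranks of the free modules in the resolution usually grow quickly, but the
ideals $\I^r_i(M)$ have been observed to behave very regularly. Dao and
Eisenbud \cite{DE} proved that over a ring of depth zero and Burch index at
least two, $k$ is a direct summand of all high syzygies of every nonfree
module $M$. Hence $\I^1_i(M)=\fm$ for $i\gg0$. Brown, Dao and Sridhar
\cite{BDS} treated the two extremes in the growth of Betti numbers:

\begin{TheoremBDS}
Let $R$ be a quotient of a regular local ring. If $R$ is a complete
intersection or a Golod ring, then for every finitely generated module $M$ and
every $r\ge1$ one has $\I^r_i(M)=\I^r_{i+2}(M)$ for $i\gg0$.
\end{TheoremBDS}

As noted in \cite{BDS}, the examples of Gasharov and Peeva \cite{GP} rule out
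periodicity over arbitrary rings. They leave room for a weaker property. We
say that the ideals $\I^r_i(M)$ {\it stabilize in $m$ steps} if the sum
$$
\I^r_{n}(M)+\I^r_{n+1}(M)+\dots+\I^r_{n+m-1}(M)
$$
is independent of $n$ for $n\gg0$, and that they {\it stabilize} if this holds
for some $m\ge 1$. The following question was raised by Dao and Eisenbud, and
is recorded in \cite[Question 1.1]{BDS}.

\begin{Question}
Do the ideals $\I^r_i(M)$ always stabilize? Is the number of steps bounded by
an integer depending only on $R$?
\end{Question}

Our main result shows that both answers are negative, even for Artinian
Gorenstein rings.

\begin{Theorem}
For every field $k$ there exist an Artinian Gorenstein local $k$-algebra $R$
and ideals $\fa\subsetneq\fb$ of $R$ with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item There is a finitely generated $R$-module $M$ such that for all $i\ge1$
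$$
\I^1_i(M)=\begin{cases}\fb&\text{if $i\in\{1,2,4,8,\dots\}$,}\\
\fa&\text{otherwise.}\end{cases}
$$
\item For each $h\ge2$ there is a finitely generated $R$-module $M_h$ with
$\I^1_i(M_h)=\fb$ for $i$ in one residue class modulo $h$, and
$\I^1_i(M_h)=\fa$ for all other $i\ge1$.
\item There is a maximal Cohen-Macaulay $R[[t]]$-module $N$ with
$\I^1_i(N)\supsetneq\I^1_{i+1}(N)$ for all $i\ge1$.
\end{enumerate}
\end{Theorem}

\subsection*{Sums of consecutive ideals}
In (1), the sum of $m$ consecutive ideals takes each of the values $\fa$ and
$\fb$ infinitely often, whatever the value of $m$. Part (2) shows that the
number of steps is unbounded even among the modules whose ideals of entries
are periodic. Counterexamples for minors of any given size follow; see
Corollary \ref{allr}.

\subsection*{Stable ideals of minors}
The {\it stable ideal} of $r\times r$ minors of $M$ is defined in
\cite[\S2]{BDS} as
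$$
\I^{\rm stab}(M,r)=\bigcap_{n\ge1}\,\sum_{i\ge n}\I^r_i(M).
$$
It is {\it finitely determined} if it equals one of the sums on the right.
This is automatic over Artinian rings, and is proved in \cite[\S2]{BDS} for
equicharacteristic excellent isolated singularities. Brown, Dao and Sridhar
ask there whether it always holds. Part (3) shows that it fails over a
Gorenstein ring of dimension one. We also find a finite Gorenstein ring over
which no algorithm computes $\I^{\rm stab}(M,1)$ from a presentation of $M$.

\subsection*{Twisted differentials}
Our starting point is the mechanism with which Jorgensen and \c Sega
\cite{JS}, building on \cite{GP}, constructed asymmetric complete resolutions.
In their ring a relation $xz=-\alpha vx$ forces one entry of a $2\times2$
matrix to be multiplied by the scalar $\alpha$ from one differential to the
next. At one exceptional step a rank drops, and the resolution changes.

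Resolutions of constant rank over finite-dimensional algebras cannot answer
the Question, by Theorem \ref{constant} below. We therefore change the
mechanism in two ways. First, the square-zero elements $v$ and $z$ are replaced
by two copies of a Gorenstein Koszul algebra, and $\alpha$ by an invertible
matrix. The exponent of $\alpha$ is then a weight, rather than the homological
degree, and the ideal of entries records which weights occur at a given step.
Second, we arrange that a certain weight occurs only when a matrix of scalars
drops rank, and that this happens exactly at the powers of $2$.

For the second step we use a finitely presented noncommutative algebra. The
idea of encoding arithmetic in such algebras and passing to local rings is due
to Anick \cite{An}. The way we present the algebra as a module is an analogue
of Mihailova's construction \cite{Mi} for products of free groups.

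\medskip

Section 1 contains the positive result for constant Betti numbers, and
Section 2 shows that it does not extend to dimension one. In Section 3 we
attach modules over Gorenstein rings to finitely presented algebras and compute
their ideals of entries. The Theorem is deduced in Section 4. The auxiliary
Koszul algebra is described in Appendix A.

\section{Stabilization for constant Betti numbers}

In this section we show that the Question cannot be settled by the aperiodic
resolutions of constant rank in \cite{GP} and \cite{JS}.

\begin{theorem}
\label{constant}
Let $(R,\fm,k)$ be a local $k$-algebra of finite dimension over $k$. If the
Betti numbers of a finitely generated $R$-module $M$ are eventually constant,
then the ideals $\I^r_i(M)$ stabilize for each $r\ge1$.
\end{theorem}

\begin{proof}
After passing to a syzygy, we may assume that all Betti numbers of $M$ equal
$b$. We may also assume $b>0$. Let $\mathcal X_s$ be the set of $b\times b$
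matrices $d$ with entries in $\fm$ such that $d\colon R^b\to R^b$ has rank $s$
over $k$ and all Betti numbers of $\Coker d$ equal $b$. The set
$\mathcal X_s\times\Hom_k(R,k)$ lies in a finite-dimensional $k$-vector space,
and we give it the induced Zariski topology. The disjoint union $\mathcal Y$ of
these finitely many spaces is a Noetherian topological space. Set
$$
\mathcal Z_m=\{(d,\varphi)\in\mathcal Y\mid
\varphi\big(\I^r_i(\Coker d)\big)=0\text{ for }1\le i\le m\}.
$$

We show by induction that $\mathcal Z_m$ is closed. The set $\mathcal Z_1$ is
defined by polynomial equations. Fix a point of $\mathcal X_s$. On a
neighborhood of it, Cramer's rule gives a $k$-basis of $\Ker d$ depending
regularly on $d$. Some $b$ of these vectors generate the $R$-module $\Ker d$ at
the chosen point, and hence on a smaller neighborhood. They are the columns of
a matrix $d'$ which depends regularly on $d$. This matrix lies in
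$\mathcal X_{b\dim_kR-s}$, and $\Coker d'$ is the first syzygy of $\Coker d$.
Thus $\mathcal Z_{m+1}$ is locally the intersection of $\mathcal Z_1$ with the
preimage of $\mathcal Z_m$ under the continuous map
$(d,\varphi)\mapsto(d',\varphi)$. It is therefore closed.

Choose $m$ with $\mathcal Z_m=\mathcal Z_{m'}$ for all $m'\ge m$. For each
$n\ge1$, a linear form which vanishes on $J_n=\sum_{i=n}^{n+m-1}\I^r_i(M)$ then
vanishes on $\I^r_i(M)$ for all $i\ge n$. Hence $J_n=\sum_{i\ge n}\I^r_i(M)$.
These ideals form a descending chain in an Artinian ring.
\end{proof}

\section{Constant Betti numbers in dimension one}

The hypothesis on the ring in Theorem \ref{constant} is needed. To see this we
let a nonunit play the role of $\alpha$. This section is not used later.

\begin{chunk}
\label{B}
Let $k$ be a field, and let $B$ be the quotient of $k[u,v,x,y,z]$ by all cubic
monomials and the quadrics
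\begin{gather*}
v^2,\quad z^2,\quad xy,\quad xz+vx,\quad yz+vy,\\
y^2,\quad u^2,\quad uv,\quad ux,\quad uy-vx,\quad uz-x^2.
\end{gather*}
The first five are relations of the ring in \cite{JS}, with $\alpha=1$. The
space $B_2$ has basis $vx,vy,vz,x^2$, so $\dim_kB=10$. Set
$C=(B[s]/(s^2))[[t]]$, a Cohen-Macaulay local ring of dimension one. For
$i\ge1$ let $d_i\colon C^3\to C^3$ be given by
$$
\begin{pmatrix}
(-1)^is&t^iu&0\\
0&v+(-1)^its&x\\
0&y&z+(-1)^its
\end{pmatrix}.
$$
\end{chunk}

\begin{proposition}
The maps $d_i$ form a minimal free resolution of $\Coker d_1$, and the ideals
$\I^1_i(\Coker d_1)=(s,v,x,y,z,t^iu)$ are strictly decreasing.
\end{proposition}

\begin{proof}
Set $D=\left(\begin{smallmatrix}v&x\\y&z\end{smallmatrix}\right)$. The
equalities $D^2=0$, $(u\ \ 0)D=0$ and $s^2=0$ give $d_id_{i+1}=0$. The image of
$D\colon B^2\to B^2$ contains the columns $c_1=(v,y)$ and $c_2=(x,z)$, and the
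elements
\begin{align*}
vc_1&=(0,vy)& xc_1&=(vx,0)& yc_1&=(vy,0)& zc_1&=(vz,-vy)\\
uc_1&=(0,vx)& uc_2&=(0,x^2)& vc_2&=(vx,vz)& xc_2&=(x^2,-vx).
\end{align*}
These ten vectors are linearly independent. As $\dim_kB^2=20$, we get
$\Ker D=\Ima D$.

The first coordinates of the modules $C^3$ form a subcomplex with differentials
$\pm s$, which is exact in positive degrees. The quotient complex $\bd E$ is
an extension of $\bd E/s\bd E$ by $s\bd E$. Both of these are complexes of free
$B[[t]]$-modules in which every differential is $D$, so $\bd E$ is also exact
in positive degrees. The last assertion follows from
$C/(s,v,x,y,z)\cong(k[u]/(u^2))[[t]]$.
\end{proof}

\section{Modules attached to finitely presented algebras}

In this section $k$ is a field and $V$ is either $k$ or $k[[t]]$. Unadorned
tensor products are over $k$, and a subscript $V$ means $-\otimes V$. We fix
letters $X_1,\dots,X_g$, each of degree one and of some {\it weight}
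$\wt X_i\in\mathbb Z$. An element is {\it bihomogeneous} if it is homogeneous
for both degree and weight. We also fix a finite-dimensional $k$-vector space
$W$, an automorphism $\alpha$ of $W$, and a vector $w\in W$.

\begin{chunk}
\label{U}
Let $U$ be the associative $k$-algebra with generators
$\lambda_i,\mu_i,\rho_i,\sigma_i$ of degree one, for $1\le i\le g$, and the
following relations: each of $\lambda_i,\mu_i$ anticommutes with each of
$\rho_j,\sigma_j$, and
$$
\sum_{i=1}^g(\lambda_i\mu_i+\mu_i\lambda_i)=0
=\sum_{i=1}^g(\rho_i\sigma_i+\sigma_i\rho_i).
$$
We give $\lambda_i,\rho_i$ the weight $\wt X_i$, and $\mu_i,\sigma_i$ the
weight $-\wt X_i$. The relations are then bihomogeneous. We also list the
generators as $\xi_1,\dots,\xi_{4g}$.
\end{chunk}

The next statement is proved in the Appendix.

\begin{proposition}
\label{Q}
There is a commutative standard graded Artinian Gorenstein $k$-algebra $Q$,
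with a second grading by weight and a basis $y_1,\dots,y_{4g}$ of $Q_1$
satisfying $\wt y_j=\wt\xi_j$, such that the following hold.
\begin{enumerate}[\quad\rm(1)]
\item The element $\delta=\sum_jy_j\otimes\xi_j$ of $Q\otimes U$ has square
zero. The $Q$-dual $\bd K$ of the complex
$Q\otimes U_0\to Q\otimes U_1\to\cdots$, whose maps are left multiplication by
$\delta$, is a minimal free resolution of $k$.
\item The entries of each differential of $\bd K$ generate the maximal ideal
$\fq$ of $Q$.
\end{enumerate}
\end{proposition}

\begin{chunk}
\label{ring}
We now define the ring $R$. Set $S=Q\otimes Q$, and write $y'=y\otimes1$ and
$y''=1\otimes y$ for $y\in Q$. These elements form subrings $Q'$ and $Q''$,
with maximal ideals $\fq'$ and $\fq''$. Make $L=Q\otimes W$ an $S$-module as
follows: for bihomogeneous $y$, the element $y'$ acts as $y\otimes1$, and $y''$
acts as $y\otimes\alpha^{\wt y}$. Form the trivial extensions
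$$
R'=S\ltimes L\qquad\text{and}\qquad R=R'\ltimes\Hom_k(R',k).
$$
We identify $W$ with $1\otimes W\subseteq R$ and set $\fn=\fq'R+\fq''R$. In $R$
we have
\begin{equation}
\label{twist}
y_j''\cdot v=y_j'\cdot\alpha^{\wt y_j}(v)\qquad\text{for all $v\in W$ and all $j$}.
\end{equation}
This is the counterpart of the relation $xz=-\alpha vx$ of \cite{JS}.
\end{chunk}

\begin{lemma}
\label{free}
The ring $R$ is Artinian, local and Gorenstein, and it is free over $Q'$ and
over $Q''$. Distinct $V$-submodules $Y$ of $W_V$ give distinct ideals
$\fn R_V+YR_V$.
\end{lemma}

\begin{proof}
The trivial extension of an Artinian local ring by its canonical module is
Gorenstein; see \cite[3.3.6]{BH}. The module $L$ is free over $Q'$. The
$k$-linear automorphism $y\otimes v\mapsto y\otimes\alpha^{\wt y}(v)$ of $L$
carries the action of $Q'$ to that of $Q''$, so $L$ is also free over $Q''$.
Hence $R'$ is free over both rings. So is $\Hom_k(R',k)$, because $Q$ is
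Gorenstein. Finally, the surjection $R_V\to R'_V\to V\ltimes W_V$ maps
$\fn R_V+YR_V$ onto $Y$.
\end{proof}

\begin{chunk}
\label{data}
Let $r_1,\dots,r_m$ and $f$ be bihomogeneous elements of the free associative
algebra $V\langle X_1,\dots,X_g\rangle$, with $\deg r_j>0$. Set
$$
A=V\langle X_1,\dots,X_g\rangle/(r_1,\dots,r_m),
$$
and assume that each component $A_n$ is a free $V$-module. Let $(AfA)_{n,e}$ be
the part of degree $n$ and weight $e$ of the two-sided ideal generated by $f$.
Let $\fc_{n,e}$ be the ideal of $V$ generated by the coordinates of the
elements of $(AfA)_{n,e}$ in a basis of $A_n$. It does not depend on the basis.
When $V=k$, it only records whether $(AfA)_{n,e}$ is zero.
\end{chunk}

\begin{theorem}
\label{realize}
Let $c\ge1$ be an integer with $c\ge\deg f$ and $c\ge\deg r_j$ for all $j$.
There is a maximal Cohen-Macaulay $R_V$-module $M$ such that
$$
\I^1_i(M)=\fn R_V+\sum_{e\in\mathbb Z}\fc_{c+i,e}\,\alpha^e(w)R_V
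\qquad\text{for all $i\ge1$}.
$$
\end{theorem}

Note that the ring does not depend on $f$ or on the $r_j$. Two preparations are
needed for the proof. The first lets us work with a resolution that is not
minimal.

\begin{chunk}
\label{iota}
Let $\partial$ be a matrix over a local ring, of rank $s$ over the residue
field. Let $\iota(\partial)$ be the ideal of its minors of size $s+1$. This
ideal is unchanged by transposition, by invertible row and column operations,
by adding zero rows or columns, and by taking the direct sum with an identity
matrix. Its formation commutes with reduction modulo a proper ideal. If no
entry of $\partial$ is a unit, then $\iota(\partial)$ is the ideal of entries.

A resolution of a module $M$ by finitely generated free modules is the direct
sum of a minimal resolution and a split exact complex. Its $i$th differential
$\partial_i$ therefore satisfies $\iota(\partial_i)=\I^1_i(M)$, where the ideal
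of entries of an empty matrix is taken to be zero.
\end{chunk}

We write $r(\lambda)\in U_V$ for the result of substituting $\lambda_i$ for
$X_i$ in a polynomial $r$.

\begin{lemma}
\label{present}
For homogeneous $a\in A$, the formulas
$$
\lambda_i\cdot a=X_ia,\qquad\rho_i\cdot a=(-1)^{\deg a}aX_i,\qquad
\mu_i\cdot a=\sigma_i\cdot a=0
$$
make $A$ a cyclic left $U_V$-module generated by $1$. The annihilator of $1$ is
the left ideal generated by the elements $\mu_i$, $\sigma_i$,
$\lambda_i-\rho_i$ and $r_j(\lambda)$.
\end{lemma}

\begin{proof}
The operators satisfy the relations in \ref{U}, and the listed elements
annihilate $1$. Let $E$ be the quotient of $U_V$ by the left ideal they
generate, and let $\varepsilon\in E$ be the class of $1$. There is a surjection
$E\to A$ sending $\varepsilon$ to $1$.

For a word $u$ in the $\lambda_i$ and $\mu_i$, let $\tilde u$ be the reversed
word, with $\rho_i,\sigma_i$ in place of $\lambda_i,\mu_i$. We have
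$\lambda_i\varepsilon=\rho_i\varepsilon$ and
$\mu_i\varepsilon=\sigma_i\varepsilon$. Anticommutativity and induction on
length give $u\varepsilon=\pm\tilde u\varepsilon$. Since $U_V$ is spanned by
the products $u_1\tilde u_2$, the elements $u\varepsilon$ span $E$. If $r$ is
one of the elements $\mu_i$ or $r_j(\lambda)$, then for such words $u_1,u_2$
$$
u_1ru_2\varepsilon=\pm u_1r\tilde u_2\varepsilon
=\pm u_1\tilde u_2r\varepsilon=0.
$$
Thus $a\mapsto a(\lambda)\varepsilon$ is a well-defined surjection $A\to E$.
Its composition with $E\to A$ is the identity, so both maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{realize}}]
Lemma \ref{present} gives an exact sequence of graded left $U_V$-modules
$$
P\xrightarrow{\ \psi\ }U_V\longrightarrow A\longrightarrow0,
$$
where $P$ is free on finitely many generators of degree at most $c$. Set
$\ell=\deg f$. For each graded left $U_V$-module $E$, the elements
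$$
\delta'=\sum_jy_j'\otimes\xi_j\qquad\text{and}\qquad
\delta''=\sum_jy_j''\otimes\xi_j
$$
act on $R\otimes E$ as $R_V$-linear maps of square zero. They commute with the
map induced by $\psi$, which we again call $\psi$.

Define an $R_V$-linear endomorphism $\theta$ of $R\otimes U_V$, of degree
$\ell$, by
$$
\theta(1\otimes u)=\alpha^{e}(w)\otimes u\,f(\lambda),
\qquad\text{where $u$ is bihomogeneous and $e=\wt u+\wt f$}.
$$
From \eqref{twist} we obtain
$$
\theta\delta'(1\otimes u)
=\sum_jy_j'\,\alpha^{e+\wt y_j}(w)\otimes\xi_juf(\lambda)
=\sum_jy_j''\,\alpha^{e}(w)\otimes\xi_juf(\lambda)
=\delta''\theta(1\otimes u).
$$
Hence the following formulas define a cochain complex $\bd G$ of finitely
generated free $R_V$-modules:
\begin{gather*}
G^n=\big(R\otimes(U_V)_{n-\ell}\big)\oplus\big(R\otimes P_n\big)
\oplus\big(R\otimes(U_V)_{n-1}\big),\\
\partial^n=\begin{pmatrix}\delta'&0&0\\0&\delta''&0\\
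\theta&\psi&-\delta''\end{pmatrix}\colon G^n\longrightarrow G^{n+1}.
\end{gather*}

Let $\bd F$ be its dual, so that $F_n=\Hom_{R_V}(G^n,R_V)$. Write $\bd K'$ and
$\bd K''$ for the complexes $\bd K\otimes_QR_V$ formed by means of $Q'$ and
$Q''$. By Lemma \ref{free} they are minimal free resolutions of $R_V/\fq'R_V$
and $R_V/\fq''R_V$. The triangular form of $\partial^n$ gives a finite
filtration of $\bd F$. Up to signs, its factors are copies of $\bd K'$ and
$\bd K''$, shifted to begin in degree $\ell$, in the degree of a generator of
$P$, or in degree $1$. It follows that $\HH_n(\bd F)=0$ for $n>c$.

Set $M_0=\Coker(F_{c+2}\to F_{c+1})$ and
$$
M=M_0\oplus R_V/\fq'R_V\oplus R_V/\fq''R_V.
$$
The module $M_0$ embeds in $F_c$. All three summands are thus free over $V$, so
$M$ is maximal Cohen-Macaulay. The complex $\bd F_{\ge c+1}$ gives a free
resolution of $M_0$ whose $i$th differential is the transpose of
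$\partial^{c+i}$. By \ref{iota} and Proposition \ref{Q}(2),
$$
\I^1_i(M)=\iota(\partial^{c+i})+\fn R_V.
$$

It remains to compute $\iota(\partial^n)$ over $\overline R=R_V/\fn R_V$. There
$\delta'$ and $\delta''$ vanish, so only the block $(\theta\ \ \psi)$ is left.
The $V$-linear map $\psi\colon P_n\to(U_V)_n$ has free cokernel $A_n$. In
suitable bases it is therefore the direct sum of an identity matrix and a zero
matrix. Use the identity block to clear the corresponding rows of $\theta$ by
column operations, and then discard it. Apart from zero columns, what remains
is the map
$$
\overline R\otimes_V(U_V)_{n-\ell}\longrightarrow\overline R\otimes_VA_n,
\qquad 1\otimes u\longmapsto\alpha^{\wt u+\wt f}(w)\otimes(u\cdot f).
$$
None of its entries is a unit. As $u$ runs through a basis of the part of
$(U_V)_{n-\ell}$ of weight $e-\wt f$, the elements $u\cdot f$ span
$(AfA)_{n,e}$. The ideal of entries is thus
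$\sum_e\fc_{n,e}\,\alpha^e(w)\overline R$, as required.
\end{proof}

\section{Failure of stabilization over Gorenstein rings}

We now choose the data of Section 3 so as to obtain the Theorem of the
introduction.

\begin{chunk}
\label{choice}
Take eight letters: $x_1,x_2,x_3$ of weight $0$, and $a_1,a_2,a_3,p,q$ of
weight $1$. Let $W$ have basis $w_0,\dots,w_4$, let $\alpha(w_e)=w_{e+1}$ with
subscripts modulo $5$, and let $w=w_0$. Let $R$ be the resulting ring
\ref{ring}, and set
$$
\fa=\fn+(w_0,w_1,w_2,w_3)\qquad\text{and}\qquad\fb=\fa+(w_4).
$$
By Lemma \ref{free} we have $\fa\subsetneq\fb$.
\end{chunk}

\begin{chunk}
\label{base}
Let $A'$ be the $k$-algebra generated by the eight letters, with the following
quadratic relations:
\begin{enumerate}[\quad\rm(a)]
\item $x_i$ and $a_i$ commute with $x_j$ and $a_j$ whenever $i\ne j$;
\item $x_ia_i=a_i^2=0$ for $i=1,2,3$;
\item $pX=qX=0$ for each of the eight letters $X$.
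\end{enumerate}
Let $T$ be the tensor product of the three algebras
$k\langle x_i,a_i\rangle/(x_ia_i,a_i^2)$. The $i$th factor has basis
$\{x_i^n,\ a_ix_i^n\}_{n\ge0}$, and $A'=T\oplus Tp\oplus Tq$ is a free left
$T$-module. No element of $A'$ has weight greater than $4$. The part of weight
$4$ and degree $s+4$ has as a basis the elements $[i,j,l]p$ and $[i,j,l]q$,
where
$$
[i,j,l]=a_1x_1^i\,a_2x_2^j\,a_3x_3^l\qquad\text{and}\qquad i+j+l=s.
$$

Suppose that $A$ is the quotient of $A'$ by finitely many bihomogeneous
elements of $Tp\oplus Tq$. By (c), the two-sided ideal generated by these
elements is the left $T$-module they generate. In particular $T$ embeds in $A$,
so $A_{n,e}\neq0$ for $n\ge3$ and $0\le e\le3$. Let $c\ge2$ bound the degrees of
the relations. Theorem \ref{realize}, with $V=k$ and $f=1$, gives an $R$-module
$M$ with
\begin{equation}
\label{pattern}
\I^1_i(M)=\begin{cases}\fb&\text{if $A_{c+i,4}\ne0$,}\\
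\fa&\text{if $A_{c+i,4}=0$.}\end{cases}
\end{equation}
\end{chunk}

\begin{lemma}
\label{powers}
Let $A$ be the quotient of $A'$ by the seven elements
\begin{gather*}
x_1x_3p-x_2^2p,\qquad x_1q-x_2q,\qquad a_1p-a_1q,\qquad a_2p-a_2q,\\
a_1a_2p,\qquad x_1a_2x_2p,\qquad x_1x_2a_3p.
\end{gather*}
For $s\ge1$ one has $A_{s+4,4}\ne0$ if and only if $s$ is a power of $2$.
\end{lemma}

\begin{proof}
We list the left multiples of the seven elements by monomials of $T$ that have
weight $4$ and degree $s+4$. The first two elements give the relations
$$
[i+1,j,l+1]p=[i,j+2,l]p\qquad\text{and}\qquad[i+1,j,l]q=[i,j+1,l]q.
$$
These identify exactly those $[i,j,l]p$ having the same value of $2i+j$, and
exactly those $[i,j,l]q$ having the same value of $i+j$. Call the resulting
classes $p_{2i+j}$ and $q_{i+j}$. At this stage we have a vector space with
basis $p_0,\dots,p_{2s},q_0,\dots,q_s$. The other five elements give, in order:
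\begin{align*}
[0,j,l]p&=[0,j,l]q,&&\text{that is, $p_j=q_j$ for $0\le j\le s$;}\\
[i,0,l]p&=[i,0,l]q,&&\text{that is, $p_{2i}=q_i$ for $0\le i\le s$;}\\
[0,0,s]p&=0,&&\text{that is, $p_0=0$;}\\
[i+1,1,l]p&=0,&&\text{that is, $p_n=0$ for odd $n$ with $3\le n<2s$;}\\
[i+1,j+1,0]p&=0,&&\text{that is, $p_n=0$ for $s<n<2s$.}
\end{align*}
The first three lines eliminate $p_0$ and the $q_i$. They identify $p_n$ with
$p_{n'}$, for $n,n'\ge1$, precisely when $n$ and $n'$ have the same odd part.
The fourth line kills every class except that of $p_1$. The fifth kills this
last class if and only if a power of $2$ lies strictly between $s$ and $2s$.
That happens if and only if $s$ is not a power of $2$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We use $R$, $\fa$ and $\fb$ from \ref{choice}.

(1) The relations of the algebra in Lemma \ref{powers} have degree at most $4$.
Apply \eqref{pattern} with $c=4$.

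(2) Let $A$ be the quotient of $A'$ by
$$
q,\qquad x_3p,\qquad x_1^hp-x_2^hp,\qquad\text{and}\qquad
a_1x_1^np,\quad a_2x_2^np\quad\text{for $0<n<h$}.
$$
In weight $4$ and degree $s+4$, the first two elements leave only the basis
vectors $[i,j,0]p$ with $i+j=s$. The third identifies those for which $i$ has
the same residue modulo $h$. The remaining elements kill a class if and only if
$h\nmid i$ or $h\nmid j$. Hence $A_{s+4,4}\ne0$ if and only if $h$ divides $s$,
and \eqref{pattern} applies.

(3) Take $V=k[[t]]$, so that $R_V=R[[t]]$. Write $x,y,a,b$ for the letters
$x_1,x_2,a_1,p$. Define $A$ by setting the other four letters equal to zero and
imposing
$$
ya=t\,ax,\qquad a^2=xa=0,\qquad bX=0\quad\text{for $X\in\{x,y,a,b\}$}.
$$
Read these as reduction rules, from left to right. They lower words in the
degree-lexicographic order in which $y$ is the largest letter. The only
overlaps involving the first rule are $yaa$ and $bya$, and both reduce to zero
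in either way. By the Diamond Lemma \cite{Be}, the irreducible words form a
$V$-basis of $A$. Among them are the words $ax^ib$.

Set $f=ab$. We have $y^if=t^iax^ib$. This element is annihilated on the right
by every letter, and on the left by every letter other than $y$. Thus
$(AfA)_{i+2}$ is spanned by $t^iax^ib$, which has weight $2$. Theorem
\ref{realize}, with $c=2$, gives a maximal Cohen-Macaulay module $N$ with
$$
\I^1_i(N)=\fn R_V+t^iw_2R_V\qquad\text{for all $i\ge1$}.
$$
These ideals are strictly decreasing by Lemma \ref{free}.
\end{proof}

\begin{corollary}
\label{allr}
Let $k$ be a field and let $r\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item Some Artinian Gorenstein local $k$-algebra has a finitely generated
module whose ideals of $r\times r$ minors do not stabilize.
\item Some Gorenstein local $k$-algebra of dimension one has a finitely
generated module whose stable ideal of $r\times r$ minors is not finitely
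determined.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $(C,E)$ be the pair $(R,M)$ or the pair $(R[[t]],N)$ of the Theorem. Set
$$
\widetilde C=C[z_1,\dots,z_{r-1}]/(z_1^2,\dots,z_{r-1}^2)\quad\text{and}\quad
\widetilde E=(E\otimes_C\widetilde C)\oplus
\bigoplus_{j=1}^{r-1}\widetilde C/(z_j).
$$
The ring $\widetilde C$ is Gorenstein, of the same dimension as $C$. The $i$th
differential in the minimal resolution of $\widetilde E$ is the direct sum of
that of $E$ and the $1\times1$ matrices $(z_j)$. Hence
$$
\I^r_i(\widetilde E)=\sum_{J\subseteq\{1,\dots,r-1\}}
\Big(\prod_{j\in J}z_j\Big)\,\I^{r-|J|}_i(E)\,\widetilde C.
$$
The coefficients of $z_1\cdots z_{r-1}$ in the elements of this ideal form the
ideal $\I^1_i(E)$. Taking this coefficient commutes with sums of ideals, so
both assertions follow from the case $r=1$.
\end{proof}

Over an Artinian ring the stable ideal is a sum of finitely many ideals of
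minors. Our last application shows that it nevertheless cannot be computed.

\begin{corollary}
There is a finite Gorenstein local ring for which no algorithm computes
$\I^{\rm stab}(M,1)$ from a presentation matrix of $M$.
\end{corollary}

\begin{proof}
Let $k$ be a finite field. Let $\Gamma$ be a finitely presented semigroup with
unsolvable word problem \cite{Po}. As letters take the generators of $\Gamma$
and three more, $z,a,b$, all of weight zero. Take $W=kw$ and $\alpha=1$. The
ring \ref{ring} for these data is finite.

For nonempty words $u,v$ in the generators of $\Gamma$, set
$\langle u,v\rangle=uz^{n-\deg u}-vz^{n-\deg v}$, where $n$ is the larger of
their degrees. Define $A$ by the following relations: $z$ is central;
$Xa=bX=0$ for all letters $X\ne z$; and $\langle u,v\rangle=0$ for each
defining relation $u=v$ of $\Gamma$.

Given any nonempty words $u,v$, set $f=a\langle u,v\rangle b$. The ideal $AfA$
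is spanned by the elements $z^nf$. If $u=v$ in $\Gamma$, then padding a
derivation of this equality with powers of $z$ shows that $z^nf=0$ for $n\gg0$.
If $u\ne v$ in $\Gamma$, then $z^nf\ne0$ for all $n$. Indeed, let $\Gamma^1$ be
$\Gamma$ with an identity adjoined. The algebra $A$ maps to the $3\times3$
matrices over $k[\Gamma^1]$ by $z\mapsto1$, $a\mapsto E_{12}$,
$b\mapsto E_{23}$, and $X\mapsto XE_{22}$ for the generators $X$ of $\Gamma$.
Under this map $z^nf$ goes to $(u-v)E_{13}$.

The proof of Theorem \ref{realize} produces a presentation matrix of a module
$M$ from $u$ and $v$ by finite linear algebra. We have
$\I^{\rm stab}(M,1)=\fn$ if $u=v$ in $\Gamma$, and
$\I^{\rm stab}(M,1)=\fn+(w)$ otherwise. These ideals differ by Lemma
\ref{free}, so computing the stable ideal would solve the word problem.
\end{proof}

\begin{remark}
We have not tried to make the ring in \ref{choice} small, and the modules in the
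Theorem have Betti numbers of exponential growth. We do not know whether
Theorem \ref{constant} extends to Betti numbers of polynomial growth.
\end{remark}

\appendix
\section{}

Here we construct the algebra $Q$ used in Section 3.

\begin{chunk}
\label{koszul}
We use two standard facts; see \cite{Fr} and \cite{Pr}. Let $Q$ be a commutative
standard graded $k$-algebra. First, if the defining ideal of $Q$ has a
Gr\"obner basis of quadrics, then $Q$ is Koszul. Second, suppose that $Q$ is
Koszul. Let $Q^!$ be the quotient of the tensor algebra on $Q_1^*$ by the ideal
generated by the image of the map $Q_2^*\to Q_1^*\otimes Q_1^*$ dual to
multiplication. For dual bases $\{y_j\}$ and $\{\xi_j\}$, multiplication by
$\sum_jy_j\otimes\xi_j$ makes $Q\otimes Q^!$ a complex, and its $Q$-dual is a
minimal free resolution of $k$.
\end{chunk}

\begin{proof}[Proof of Proposition {\rm\ref{Q}}]
Let $H$ be the quotient of $k[Y_1,\dots,Y_g,Z_1,\dots,Z_g]$ by the quadrics
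$$
Y_iY_j,\quad Z_iZ_j,\quad Y_iZ_i-Y_1Z_1\quad\text{for all $i,j$},
\qquad\text{and}\qquad Y_iZ_j\quad\text{for $i\ne j$}.
$$
They are bihomogeneous for $\wt Y_i=\wt X_i=-\wt Z_i$. The space $H_2$ has
basis $Y_1Z_1$, and $H_3=0$. The pairing $H_1\times H_1\to H_2$ is perfect, so
$H$ is Gorenstein.

For any monomial order, the initial ideal contains all quadratic monomials but
one, and the exception has the form $Y_jZ_j$. These monomials already define a
ring with Hilbert function $1,2g,1$. Thus the defining ideal of $H$ has a
Gr\"obner basis of quadrics. The same then holds for $Q=H\otimes H$, which is
therefore Koszul. It is also Artinian and Gorenstein.

Let $y_1,\dots,y_{4g}$ be the variables of the two factors. Denote the dual
basis by $\lambda_i,\mu_i$ for the first factor and by $\rho_i,\sigma_i$ for
the second. We have
$$
Q_2=(H_2\otimes1)\oplus(H_1\otimes H_1)\oplus(1\otimes H_2).
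$$
The outer summands give the two displayed relations of \ref{U}, and the middle
one gives the anticommutation relations. Hence $Q^!=U$, and (1) follows from
\ref{koszul}.

The entries of $\delta\colon Q\otimes U_n\to Q\otimes U_{n+1}$ are linear
forms. They span $Q_1$ if and only if no nonzero $\xi\in U_1$ satisfies
$\xi U_n=0$. The algebra $U$ is the graded tensor product of two copies of
$H^!$. Write $\xi=\xi'+\xi''$ accordingly; by symmetry we may assume
$\xi'\ne0$. We have $\rho_1^n\ne0$, since setting the other generators equal to
zero maps $U$ onto $k[\rho_1]$. The component of $\xi\rho_1^n$ in
$H^!_1\otimes H^!_n$ is $\xi'\otimes\rho_1^n$, which is nonzero. This proves
(2).
\end{proof}

\end{document}
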